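\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\begin{document}

\title{Next-to${}^k$ leading log expansions, uniformly in $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a large class of single scale Dyson-Schwinger equations, Courtiel and Yeats found the asymptotics of the $n$th coefficient of the next-to${}^k$ leading log expansion when $k$ is fixed. Only three numbers, taken from the one and two loop primitives, appear in their answer.

We remove the restriction that $k$ is fixed. Under positivity and regularity hypotheses on the primitives, one explicit formula gives every coefficient of the Green function with relative error $O(1/(n+k))$, from the leading logs down to the anomalous dimension. The same three numbers dominate if and only if $k=o(\ln n)$. When the nearest singularity of the Mellin transforms is a simple pole, we find a phase transition at an explicit multiple of $\ln n$ and compute its profile. For coefficients of arbitrary sign, we obtain uniform estimates for $k$ up to a multiple of $\ln n$.
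\end{abstract}

\maketitle

\section{Introduction}

The renormalized one-particle irreducible Green function of a massless propagator depends on a coupling $x$ and on one kinematic logarithm $L$. A graph with $N$ loops contributes a polynomial of degree at most $N$ in $L$, so the coefficients of $G(x,L)$ fill a triangle. The log expansion reads this triangle one diagonal at a time.

\begin{defi}
The \emph{next-to${}^k$ leading log expansion} of $G$ is the series $H_k$ determined by
\[
G(x,L)=1+\sum_{k\ge0}x^kH_k(xL).
\]
The coefficient $[z^n]H_k(z)$ belongs to loop order $N=n+k$.
\end{defi}

Using the chord diagram expansions of \cite{MY,HY}, Courtiel and Yeats \cite{CY} determined the asymptotics of $[z^n]H_k$ for fixed $k$, and the diagrams which dominate it. They pointed out that their estimates are not uniform in $k$, and they left the large order behaviour of the full Green function open. The opposite edge of the triangle, $n=1$, is the anomalous dimension. Its growth has been studied separately, for particular or rational Mellin transforms \cite{Be,BD,BDM,BDY}. We know of no estimate which joins these two edges.

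Our main result, Theorem~\ref{theo:main}, covers the whole triangle. Let $p_{N,k}$ be $[z^n]H_k$ divided by the elementary factor in \eqref{eq:p} below, and let $s$ be the insertion parameter of the equation. We prove that
\[
p_{N,k}=\bigl(1+O(1/N)\bigr)\,[u^k]\,\Phi(u)N^{bu-1/s}
\qquad\text{uniformly for }0\le k<N,
\]
where the constant $b$ and the series $\Phi$ are given explicitly in terms of the anomalous dimension. The estimate of \cite{CY} is what remains when $\Phi$ is replaced by its first nonzero term. The theorem needs positivity and some regularity, but it allows poles of any order in the Mellin transforms, and it allows infinitely many primitives with factorially growing residues.

Three further results describe the different regimes. Theorem~\ref{theo:complex} treats $k$ up to a multiple of $\ln N$, with no assumption on signs. Theorem~\ref{theo:dominance} gives the exact range of $k$ in which the three numbers singled out in \cite{CY} dominate. Theorem~\ref{theo:transition} shows how a simple pole of the Mellin transforms takes over for larger $k$.

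The proofs use a recurrence coming from the renormalization group, together with an exact solution of the adjoint recurrence. They do not depend on the chord diagram expansion. Section~\ref{ss:compare} compares our results with earlier ones and lists the ideas we have borrowed.

\section{Background}

\subsection{Dyson-Schwinger equations}

As in \cite{CY}, the Green function is the unique formal solution of
\begin{equation}\label{eq:dse}
G(x,L)=1-\sum_{d\ge1}x^d\,G(x,\partial_{-\rho})^{1-sd}(e^{-L\rho}-1)F_d(\rho)\Big|_{\rho=0},
\end{equation}
where $F_d(\rho)=\sum_{i\ge0}a_{d,i}\rho^{i-1}$ is the Mellin transform of the $d$-loop primitives. We allow any real $s\ge1$ and any complex $a_{d,i}$ with $a_{1,0}\ne0$. When $s=1$, the numbers $a_{1,i}$ with $i\ge1$ do not affect \eqref{eq:dse}, and \emph{we set them to zero}. Put
\[
\sigma=\frac1s,\qquad y=sa_{1,0}x,\qquad
\alpha_{d,i}=\frac{s\,a_{d,i}}{(sa_{1,0})^d},\qquad
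b=\frac{a_{2,0}+(s-1)a_{1,1}a_{1,0}}{s\,a_{1,0}^2}.
\]
Thus $\alpha_{1,0}=1$ and $b=\alpha_{2,0}+(1-\sigma)\alpha_{1,1}$. For $n\ge1$, $k\geq 0$ and $N=n+k$, define $p_{N,k}$ by
\begin{equation}\label{eq:p}
[z^n]H_k(z)=(-1)^{n+1}\,\sigma\,(sa_{1,0})^N\,\frac{(N-1)!}{n!}\;p_{N,k},
\end{equation}
and let $p_N(u)=\sum_{k=0}^{N-1}p_{N,k}u^k$. Finally, let $\delta=1$ if $s=1$ and $\delta=0$ otherwise. In this notation the estimate which we improve reads as follows.\footnote{The overall sign is printed as $(-1)^n$ in \cite{CY}. The sign in \eqref{eq:p} is the one given by \eqref{eq:dse}, whose solution begins $1+a_{1,0}xL$.}

\begin{theo}[{\cite[Section 5]{CY}}]\label{theo:CY}
Let $s$ be a positive integer and $b\ne0$. For fixed $k\ge\delta$ and $N\to\infty$,
\[
p_{N,k}\sim c_s\,N^{-\sigma}\frac{(b\ln N)^{k-\delta}}{(k-\delta)!},
\qquad c_1=b,\quad c_s=\frac1{\Gamma(1-\sigma)}\ \ (s>1).
\]
\end{theo}

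\subsection{Hypotheses on the primitives}

Let $R\in[0,\infty]$ be the radius of convergence of
\[
\sum_{d,i}\frac{|\alpha_{d,i}|}{(d-1)!}\,u^{d+i}.
\]
The condition $R>0$ says only that $|a_{d,i}|\le C^{d+i}d!$ for some $C$.

\begin{defi}[Positive equation]
Equation \eqref{eq:dse} is \emph{positive} if all $\alpha_{d,i}\ge0$ and, for each $N\ge1$, some $\alpha_{d,i}$ with $d+i=N$ is nonzero. In particular $b>0$.
\end{defi}

\begin{defi}[Regular sequence]
Let $0<R<\infty$. A sequence $c_j\ge0$ is \emph{regular} if for each $v>R$ there is a constant $C_v$ such that $c_jv^j\le C_v\,c_{j'}v^{j'}$ whenever $j\le j'$.
\end{defi}

The zero sequence is regular, and so is every positive sequence with $c_j/c_{j+1}\to R$.

\begin{defi}[Tame equation]\label{def:tame}
A positive equation with $0<R<\infty$ is \emph{tame} if one of the following holds for some $v_0>R$.
\begin{itemize}
\item[(A)] We have $\alpha_{d,i}=\alpha'_{d,i}+O\bigl((d-1)!\,v_0^{-d-i}\bigr)$, where the rows $(\alpha'_{d,i})_{i\ge0}$ are regular, with constants $C_v$ independent of $d$.
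\item[(B)] The sequence $(1+\alpha_{d,0})/(d-1)!$ is regular, and $\alpha_{d,i}=O\bigl((1+\alpha_{d,0})v_0^{-i}\bigr)$.
\end{itemize}
It is of \emph{simple pole type} if (A) holds with $\alpha'_{d,i}=r_dR^{-i}$ and $r_d=O\bigl((d-1)!\,v_0^{-d}\bigr)$. In that case we put $\nu=(1-\sigma)r_1$.
\end{defi}

\begin{ex}\label{ex:tame}
Consider a positive equation with finitely many nonzero $F_d$, all meromorphic. Suppose that, among their nonzero poles, a single point has least modulus. By Pringsheim's theorem this point is $R$. Then $\alpha_{d,i}=Q_d(i)R^{-i}+O(v_0^{-i})$ for some $v_0>R$, where each polynomial $Q_d$ is zero or eventually positive. So (A) holds, whatever the orders of the poles.

Two standard cases have $s=2$ and one primitive. The rescaled Yukawa equation has $F_1=1/(\rho(1-\rho))$, and the $\phi^3$ equation has $F_1=1/(\rho(1-\rho)(2-\rho)(3-\rho))$; see \cite{BDY}. Both are of simple pole type with $R=1$. Their values of $(b,\nu)$ are $(\frac12,\frac12)$ and $(\frac{11}{12},\frac32)$.

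On the other hand, a positive equation satisfies (B), with $R=1/A$, if $\alpha_{d,i}=O(\alpha_{d,0}v_0^{-i})$ and $\alpha_{d+1,0}/(d\,\alpha_{d,0})$ has a finite limit $A>1/v_0$.
\end{ex}

\subsection{Description in terms of the anomalous dimension}

The next statement combines the renormalization group equation \cite{KY,Y} with the pseudo-differential form of \eqref{eq:dse} (see \cite{Ba,Tub} for one primitive). It is not new, but we prove it in order to fix conventions. We call $\gamma$ the (normalized) anomalous dimension.

\begin{prop}\label{prop:rge}
There is a unique series $\gamma=\sum_{N\ge1}\gamma_Ny^N=y+by^2+\cdots$ such that
\begin{equation}\label{eq:gamma}
\gamma=\sum_{d,i}\alpha_{d,i}D^iy^d,\qquad\text{where } D=\gamma(y)\,(y\partial_y-\sigma).
\end{equation}
We have $G=e^{-LD}1$, and therefore
\begin{equation}\label{eq:pD}
p_{N,k}=\frac{[y^N]D^{N-k-1}\gamma}{(N-1)!}.
\end{equation}
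\end{prop}

\begin{proof}
The coefficient of $y^N$ on the right of \eqref{eq:gamma} is a finite sum involving only $\gamma_1,\dots,\gamma_{N-1}$. This gives existence and uniqueness. Put $\tilde G=e^{-LD}1$ and $U=y^d\tilde G^{1-sd}$. Since $-(1-sd)\sigma=d-\sigma$,
\[
\partial_LU=-U\gamma\Bigl((1-sd)\frac{y\partial_y\tilde G}{\tilde G}+d-\sigma\Bigr)=-DU,
\]
so $U=e^{-LD}y^d$. Replace $L$ by $-\partial_\rho$ in $U$, apply the result to a power series $\psi(\rho)$ and set $\rho=0$. The outcome is $\psi(D)y^d$. Hence the right side of \eqref{eq:dse}, evaluated on $\tilde G$, is
\[
1-\sigma\,\frac{e^{-LD}-1}{D}\sum_{d,i}\alpha_{d,i}D^iy^d
=1-\sigma\sum_{n\ge1}\frac{(-L)^n}{n!}D^{n-1}\gamma .
\]
This equals $\tilde G$ because $D1=-\sigma\gamma$. So $G=\tilde G$, and comparison with \eqref{eq:p} gives \eqref{eq:pD}.
\end{proof}

For $f=\sum_{N\ge1}f_Ny^N$ we write
\[
\hat f_N=\hat f_N(u)=\frac{f_N\,u^{N-1}}{(N-1)!},\qquad T_uf=\sum_{i\ge0}u^{-i}D^if .
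\]
The \emph{Borel radius} of $f$ is the radius of convergence of $\sum_N\hat f_N(u)$. The series $h=T_uf$ satisfies $h=f+u^{-1}Dh$. In coefficients this says
\begin{equation}\label{eq:rec}
\hat h_N=\hat f_N+\sum_{m+j=N-1}w_{m,j}\,\hat h_m,
\qquad
w_{m,j}=\Bigl(1-\frac\sigma m\Bigr)\binom{m+j}{j}^{-1}\hat\gamma_{j+1}.
\end{equation}
In such sums we always have $m\ge1$ and $j\ge0$, and we write $\ell=\min(m,j)$. Note that $w_{m,0}=1-\sigma/m$ and $w_{m,1}=(1-\sigma/m)\,bu/(m+1)$. By \eqref{eq:pD}, the choice $f=\gamma$ gives $\hat h_N=p_N(u)$, so
\begin{equation}\label{eq:recp}
p_N=\hat\gamma_N+\sum_{m+j=N-1}w_{m,j}\,p_m .
\end{equation}

The symbol $\preceq$ denotes coefficientwise inequality, and $C,c$ denote positive constants which may change from line to line. If all $\alpha_{d,i}\ge0$, then $\gamma\succeq0$ and $D$ preserves $\preceq$ on series without constant term.

Two elementary bounds will be used repeatedly. Since $\sigma\le1$,
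\begin{equation}\label{eq:prod}
\prod_{i=m}^{N-1}\Bigl(1-\frac\sigma i\Bigr)\ge\frac{m-1}{N-1}\qquad(2\le m\le N).
\end{equation}
Next, $\binom{m+j}{j}\ge((m+j)/\ell)^\ell$ and $(m+j)/\ell\ge2$. So for $q\in\{1,2\}$ and $\ell\ge q$,
\begin{equation}\label{eq:B}
B(m,j):=\Bigl(\frac32\Bigr)^{\ell}\binom{m+j}{j}^{-1}\le\frac{(2\ell)^q(3/4)^\ell}{(m+j)^q},
\qquad\text{whence}\quad
\sum_{\substack{m+j=N-1\\ \ell\ge q}}B(m,j)=O(N^{-q}).
\end{equation}

\section{Growth of the anomalous dimension}

The weights $w_{m,j}$ involve the unknown series $\gamma$. In this section we turn the hypotheses on the primitives into bounds on $\gamma$.

\subsection{The Borel radius}

\begin{prop}\label{prop:radius}
The Borel radius of $\gamma$ is at least $R$. For a positive equation it equals $R$, and every $\gamma_N$ is positive.
\end{prop}

\begin{proof}
Each $\gamma_N$ is a polynomial in the $\alpha_{d,i}$ with nonnegative coefficients, so we may assume $\alpha_{d,i}\ge0$. Let $0<v<v'<R$ and $\theta=v/v'$. Then $\alpha_{d,i}\le C(d-1)!\,(v')^{1-d-i}$. By \eqref{eq:gamma}, $\gamma\preceq h:=T_{v'}f$, where $f=C\sum_d(d-1)!\,(v')^{1-d}y^d$. Take hats at $u=v$ in $h=f+\theta v^{-1}Dh$. This gives
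\begin{equation}\label{eq:quad}
\hat h_N\le C+\theta\,\hat h_{N-1}+\sum_{\substack{m+j=N-1\\ \ell\ge1}}\binom{N-1}{j}^{-1}\hat h_{j+1}\hat h_m .
\end{equation}

We first find some exponential bound. If $A\ge1$ and $\hat h_M\le A^M$ for $M<N$, then \eqref{eq:B} gives $\hat h_N\le C+(\theta+C_1/N)A^N$ with $C_1$ absolute. Choose $N_0$ with $\theta'=\theta+C_1/N_0<1$. Then choose $A$ so that $(1-\theta')A\ge C$ and $\hat h_M\le A^M$ for $M\le N_0$. By induction, $\hat h_N\le A^N$ for all $N$.

Now suppose $\hat h_N=O(A^N)$ with $A\geq 1$, and put $A'=\max(1,2A/3)$. Assume $\hat h_M\le K(A')^M$ for $M<N$. In each product in \eqref{eq:quad} the smaller index is at most $\ell+1$. Use the old bound for that factor and the assumed bound for the other. By \eqref{eq:B},
\[
\hat h_N\le C+\bigl(\theta+O(1/N)\bigr)K(A')^N,
\]
with an implied constant independent of $K$. For $K$ large the induction closes as before, so $\hat h_N=O((A')^N)$. After finitely many such steps, $\hat h_N$ is bounded. Hence so is $\hat\gamma_N(v)$, which proves the first claim.

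The lowest coefficient of $D^iy^d$ is $\prod_{m=d}^{d+i-1}(m-\sigma)$. So for a positive equation, \eqref{eq:prod} and our convention for $s=1$ give
\begin{equation}\label{eq:lower}
\frac{\gamma_N}{(N-1)!}\ge\frac cN\sum_{d+i=N}\frac{\alpha_{d,i}}{(d-1)!},
\end{equation}
and the other claims follow.
\end{proof}

\subsection{Tame equations}

In the next two lemmas the equation is positive and $0<R<\infty$.

\begin{lem}\label{lem:resolvent}
If $f\succeq0$ has Borel radius at least $R$ and $v\ge R$, then $T_vf$ has Borel radius at least $R$.
\end{lem}

\begin{proof}
Let $0<v_1<R$ and $h=T_{v_1}f\succeq T_vf$. With hats at $v_1$, both $\hat f_N$ and $\hat\gamma_N$ are bounded. So \eqref{eq:rec} and \eqref{eq:B} give $\hat h_N\le C+(1+C/N)\max_{m<N}\hat h_m$, and $\hat h_N$ grows at most polynomially.
\end{proof}

\begin{lem}\label{lem:mu}
Let $\mu=\sum_{N\geq 1}\mu_Ny^N$ have positive coefficients and Borel radius at least $R$, and let $\mu_N/(N-1)!$ be regular. Suppose $R<v<3R/2$ and $\gamma\preceq C\,T_v\mu$. Then $T_v\mu\preceq C'\mu$ for some $C'$. Moreover, if $f\succeq0$ and $\hat f_N(v)$ is bounded, then $[y^N]T_vf=O(\mu_N/N)$.
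\end{lem}

\begin{proof}
Put $h=T_v\mu$ and take hats at $v$. Lemma~\ref{lem:resolvent} gives $\hat h_N=O((3/2)^N)$. Regularity, used at a point of $(R,v)$, gives $\hat\mu_M\le C\theta^{N-M}\hat\mu_N$ for $M\le N$, with $\theta<1$. So $\hat\mu_N$ grows at least exponentially, and
\begin{equation}\label{eq:sums}
\sum_{M\le N}\hat\mu_M=O(\hat\mu_N),\qquad \sum_{M\le N}\frac{\hat\mu_M}{M}=O\Bigl(\frac{\hat\mu_N}N\Bigr).
\end{equation}

Assume $\hat h_M\le K\hat\mu_M$ for $M<N$, and consider \eqref{eq:rec} at an index $M\le N$. For $j\ge1$ we have $\hat\gamma_{j+1}\hat h_m\le C\hat h_{j+1}\hat h_m$. The factor with the smaller index is $O((3/2)^\ell)$, and the other is $O(K\hat\mu_M)$. By \eqref{eq:B}, with $\hat h_0=0$,
\[
\hat h_M-\hat h_{M-1}\le\hat\mu_M+O(K\hat\mu_M/M).
\]
Summing with \eqref{eq:sums} gives $\hat h_N\le C_2(1+K/N)\hat\mu_N$, where $C_2$ is independent of $K$. Choose $K\ge2C_2$ large enough to cover all indices below $2C_2$. The induction then closes.

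For the last claim, $f\preceq C\mu$, so $g=T_vf\preceq Ch$. The same estimate now gives $\hat g_M-\hat g_{M-1}\le\hat f_M+O(\hat\mu_M/M)=O(\hat\mu_M/M)$. We conclude by \eqref{eq:sums}.
\end{proof}

\begin{prop}\label{prop:tame}
For a tame equation, $\gamma_N/(N-1)!$ is regular, and for every $v>R$ there is $C_v$ such that
\begin{equation}\label{eq:key}
T_v\gamma\preceq C_v\,\gamma .
\end{equation}
In case (A), $\gamma_N=(1+O(1/N))\,\eta_N$, where $\eta=\sum_{d,i}\alpha'_{d,i}D^iy^d$. In case (B), $\alpha_{N,0}\le\gamma_N\le C\alpha_{N,0}$ for large $N$.
\end{prop}

\begin{proof}
Since $T_v\gamma$ decreases with $v$, we may assume $v<\min(v_0,3R/2)$. It suffices to find $\mu$ as in Lemma~\ref{lem:mu} with $\mu_N=O(\gamma_N)$. Indeed, we then have $c\mu\preceq\gamma\preceq C\mu$, which gives both regularity and \eqref{eq:key}.

In case (B), take $\mu=\sum_d(1+\alpha_{d,0})y^d$. Its Borel radius is at least $R$ by the definition of $R$, and \eqref{eq:gamma} gives $\gamma\preceq CT_v\mu$. Regularity forces $\alpha_{N,0}\to\infty$, so $\mu_N\le2\alpha_{N,0}\le2\gamma_N$ for large $N$.

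In case (A), put $f=\sum_d(d-1)!\,v_0^{1-d}y^d$. Then
\begin{equation}\label{eq:diff}
-C\,T_vf\preceq\gamma-\eta\preceq C\,T_vf ,
\end{equation}
so $\eta$ has Borel radius at least $R$, by Proposition~\ref{prop:radius} and Lemma~\ref{lem:resolvent}. Some row of $\alpha'$ is nonzero, since $R<v_0$. A nonzero regular row is eventually positive and is not $O(v_0^{-i})$. In particular it is not the row $d=1$ when $s=1$. As in \eqref{eq:lower}, it follows that $\eta_N>0$ for large $N$.

For each $v'>R$, regularity of the rows gives $D^j\eta\preceq C_{v'}(v')^j\eta$ for all $j\geq 0$. Extracting the coefficient of $y^{N+j}$ and using \eqref{eq:prod}, we get
\[
\frac1{j+1}\,\frac{\eta_N}{(N-1)!}\le C_{v'}(v')^j\frac{\eta_{N+j}}{(N+j-1)!}\qquad(N\ge2).
\]
The factor $j+1$ is absorbed by an arbitrarily small increase of $v'$. So after changing finitely many coefficients of $\eta$, we obtain a series $\mu$ for which $\mu_N/(N-1)!$ is positive and regular. Since $f\preceq C\mu$, \eqref{eq:diff} gives $\gamma\preceq CT_v\mu$. The last part of Lemma~\ref{lem:mu} and \eqref{eq:diff} now give $\gamma_N-\eta_N=O(\mu_N/N)$, which finishes the proof.
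\end{proof}

\subsection{The case of a simple pole}

\begin{theo}\label{theo:pole}
For an equation of simple pole type there is a constant $S>0$ such that
\[
\gamma_N=S\,(N-1)!\,R^{1-N}N^{bR-\sigma+\nu}\bigl(1+O(1/N)\bigr).
\]
\end{theo}

\begin{proof}
Here $\eta=T_Rf$ with $f=\sum_dr_dy^d$. Take hats at $R$, and fix $\omega>1$ with $\omega^2\le3/2$ and $\omega R<v_0$. By Propositions~\ref{prop:radius} and~\ref{prop:tame}, for $N$ large and $M<N$, both $\hat\eta_M$ and $\hat\gamma_M$ are $O(\omega^M)$ and also $O(\omega^{N-M}\hat\eta_{N-1})$. Hence $\hat\gamma_{j+1}\hat\eta_m=O(\omega^{2\ell}\hat\eta_{N-1})$ when $m+j=N-1$.

By \eqref{eq:B}, the terms of \eqref{eq:rec} with $\ell\ge2$ add up to $O(\hat\eta_{N-1}/N^2)$. The same bound holds for $\hat f_N=O((R/v_0)^N)$, because $\hat\eta_{N-1}\ge c\,\omega^{-N}$. The terms $j=0$, $j=1$ and $m=1$ remain. Since $\hat\eta_1=r_1$, they give
\[
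\hat\eta_N=\Bigl(1-\frac\sigma N\Bigr)\hat\eta_{N-1}+\frac{bR}{N}\,\hat\eta_{N-2}+\frac{\nu}{N}\,\hat\gamma_{N-1}+O\Bigl(\frac{\hat\eta_{N-1}}{N^2}\Bigr).
\]
This shows first that $\hat\eta_N/\hat\eta_{N-1}=1+O(1/N)$. Substitute this back, together with $\hat\gamma_{N-1}=(1+O(1/N))\hat\eta_{N-1}$. We get
\[
\frac{\hat\eta_N}{\hat\eta_{N-1}}=1+\frac{bR-\sigma+\nu}{N}+O(N^{-2}).
\]
The theorem follows on multiplying these positive ratios.
\end{proof}

For the $\phi^3$ equation the exponent is $\frac{11}{12}-\frac12+\frac32=\frac{23}{12}$, in agreement with \cite{Be,BDM}.

\section{Computation of the limiting series}

\subsection{An explicit formula}

\begin{defi}[The series $\Phi$]
Let $\tau(y)=(\gamma_3-b^2)y+\cdots$ be the power series without constant term such that
\[
y\,\tau'(y)=\frac1y-b-\frac1{\gamma(y)},
\]
and let $E_i(u)$ be the polynomial $[y^i]e^{u\tau(y)}$. For $m\ge0$, define the formal power series in $u$
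\[
\chi_m(u)=\sum_{i\ge0}\frac{u^iE_i(u)}{\Gamma(m+i+1-\sigma+bu)} .
\]
We put $\Phi=\chi_0$, and $\Psi_m=(m-\sigma)\,(m-1)!\,\chi_m$ for $m\ge1$.
\end{defi}

Since $u$ divides $E_i$ for $i\geq1$, we have
\begin{equation}\label{eq:Phi}
\Phi(u)=\frac1{\Gamma(1-\sigma+bu)}+\frac{(\gamma_3-b^2)u^2}{\Gamma(2-\sigma+bu)}+O(u^3).
\end{equation}
So $\Phi_*=u^{-\delta}\Phi$ is a power series, and $\Phi_*(0)$ is the constant $c_s$ of Theorem~\ref{theo:CY}.

\subsection{Three lemmas on the adjoint recurrence}

The first lemma says that $\Psi_m$ solves the recurrence adjoint to \eqref{eq:recp}.

\begin{lem}\label{lem:adjoint}
We have $\Psi_m=\sum_{j\ge0}w_{m,j}\Psi_{m+j+1}$ for $m\geq 1$, and $\Phi=\sum_{M\ge1}\hat\gamma_M\Psi_M$.
\end{lem}

\begin{proof}
By the definition of $\tau$, the series $E=e^{u\tau}$ satisfies
\[
uE=u\,\frac\gamma y\,E-\gamma\,(y\partial_y+bu)E .
\]
Apply the $\mathbb C[u]$-linear substitution $y^i\mapsto u^i/\Gamma(m+i+1-\sigma+bu)$ term by term. The left side becomes $u\chi_m$. With $z=m+M+i-\sigma+bu$, the right side becomes
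\[
\sum_{M\ge1,\ i\ge0}\gamma_ME_i\,u^{M+i}\Bigl(\frac1{\Gamma(z)}-\frac{i+bu}{\Gamma(z+1)}\Bigr),
\]
and the bracket equals $(m+M-\sigma)/\Gamma(z+1)$. Therefore
\[
\chi_m=\sum_{M\ge1}\frac{\gamma_Mu^{M-1}}{(m+M-1)!}\,\Psi_{m+M}.
\]
The case $m=0$ is the second identity. Multiplying by $(m-\sigma)(m-1)!$ gives the first.
\end{proof}

Pairing the two recurrences gives a quantity which does not depend on $N$.

\begin{lem}\label{lem:conserved}
For every $N\ge1$,
\[
\Phi=p_N\Psi_N+\sum_{m<N\le m+j}w_{m,j}\,p_m\Psi_{m+j+1}+\sum_{M>N}\hat\gamma_M\Psi_M .
\]
\end{lem}

\begin{proof}
For $N=1$ this is the second identity of Lemma~\ref{lem:adjoint}. To pass from $N$ to $N+1$, expand $\Psi_N$ by the first identity and collect the terms containing $\Psi_{N+1}$. By \eqref{eq:recp}, their total coefficient is $p_{N+1}$.
\end{proof}

Finally we need to estimate many coefficients of $\Psi_m$ at once. Given $v>0$ and $K\geq 1$, we use the submultiplicative norm $\|f\|=\sum_{i<K}|[u^i]f|\,v^i$ on $\mathbb C[[u]]/(u^K)$. Put $W_m=m^{bu-\sigma}\Psi_m$.

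\begin{lem}\label{lem:W}
Let $0<v<3R/2$. There are constants $m_0$ and $C$, independent of $K$, such that $\|W_m-1\|\le C/m$ for all $m\ge\max(m_0,K)$. If $v<R$, the bound holds for all $m\ge m_0$.
\end{lem}

\begin{proof}
Choose $\lambda>1$ with $\lambda v<3R/2$ in the first case, and $\lambda v<R$ in the second. We claim that, for $m$ in the stated range and uniformly in $K$,
\begin{equation}\label{eq:tail}
\sum_{j\ge2}\lambda^j\|w_{m,j}\|=O(m^{-2}).
\end{equation}
In the first case only $j<K\le m$ contribute, and $\lambda^j\|\hat\gamma_{j+1}\|=O((3/2)^j)$ by Proposition~\ref{prop:radius}. So \eqref{eq:B} applies. In the second case $\lambda^j\|\hat\gamma_{j+1}\|$ decays geometrically, and $\binom{m+j}j\ge\binom{m+2}2$.

For $m\ge2$ the constant term of $\Psi_m$ is nonzero. Let $\kappa_m=\Psi_m/\Psi_{m+1}$. Lemma~\ref{lem:adjoint} gives
\begin{equation}\label{eq:kappa}
\kappa_m=1-\frac\sigma m+\sum_{j\ge1}w_{m,j}\,\kappa_{m+1}^{-1}\cdots\kappa_{m+j}^{-1}.
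\end{equation}
By Stirling's formula, $m^z\,m!/\Gamma(m+i+1+z)$ tends to $1$ for $i=0$ and to $0$ for $i\geq1$, locally uniformly in $z$. So for fixed $K$ we have $W_m\to1$, and $\|\kappa_m^{-1}\|\le\lambda$ for all $m$ beyond a point depending on $K$.

We now induct downwards. If $\|\kappa_{m'}^{-1}\|\le\lambda$ for all $m'>m$, then \eqref{eq:tail} and \eqref{eq:kappa} give $\|\kappa_m-1\|\le C/m$, with $C$ independent of $K$. Hence $\|\kappa_m^{-1}\|\le(1-C/m)^{-1}\le\lambda$, provided $m\ge m_0$ for a suitable $m_0$ independent of $K$. Thus $\kappa_m^{\pm1}=1+O(1/m)$ throughout the stated range.

Returning to \eqref{eq:kappa}, we find $\kappa_m=1+(bu-\sigma)/m+O(m^{-2})$. So
\[
W_m/W_{m+1}=(1+1/m)^{\sigma-bu}\kappa_m=1+O(m^{-2})
\]
in norm, uniformly in $K$. Multiply these relations from $m$ to infinity and use $W_m\to1$.
\end{proof}

\section{Dominance throughout the log expansion}

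\subsection{A uniform estimate and a phase transition}

All asymptotic statements are for $N=n+k\to\infty$, with the equation fixed. Formula \eqref{eq:p} translates them into statements about $[z^n]H_k$.

\begin{theo}\label{theo:main}
For a tame equation, uniformly for $0\le k<N$,
\[
p_{N,k}=\Bigl(1+O\Bigl(\frac1N\Bigr)\Bigr)\,[u^k]\,\Phi(u)N^{bu-\sigma}.
\]
\end{theo}

For $k$ up to a multiple of $\ln N$, neither positivity nor regularity is needed.

\begin{theo}\label{theo:complex}
Let the $a_{d,i}$ be complex, and let $0<v<R$. Then $\Phi$ converges for $|u|<R$, and uniformly for $|u|\le v$,
\begin{equation}\label{eq:modP}
p_N(u)=N^{bu-\sigma}\bigl(\Phi(u)+O(1/N)\bigr).
\end{equation}
If $b\ne0$, then uniformly for $0\le k-\delta\le v|b|\ln N$,
\begin{equation}\label{eq:SS}
p_{N,k}=N^{-\sigma}\frac{(b\ln N)^{k-\delta}}{(k-\delta)!}
\left(\Phi_*\Bigl(\frac{k-\delta}{b\ln N}\Bigr)+O\Bigl(\frac1{\ln N}\Bigr)\right).
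\end{equation}
\end{theo}

So when $R>0$, Theorem~\ref{theo:CY} extends to $k=o(\ln N)$. For $s>1$ it cannot extend further. Indeed \eqref{eq:Phi} gives $\Phi'(0)=-b\,\Gamma'(1-\sigma)/\Gamma(1-\sigma)^2\ne0$, so the constant $c_s$ is wrong for $k\sim\varepsilon\ln N$ whenever $\varepsilon>0$ is small.

Theorem~\ref{theo:complex} also sharpens the case of fixed $k$. Modulo $u^{k+1}$, both $p_N$ and $\Phi$ depend only on $\gamma_1,\dots,\gamma_{k+1}$. We may therefore discard the $a_{d,i}$ with $d+i>k+1$, which makes $R=\infty$. So for every equation, including those with $b=0$,
\[
N^\sigma p_{N,k}=\sum_{i=0}^k\frac{(b\ln N)^{i}}{i!}\,[u^{k-i}]\Phi+O\Bigl(\frac{(\ln N)^k}{N}\Bigr).
\]

The dominant types of \cite{CY} involve only $a_{1,0}$, $a_{1,1}$ and $a_{2,0}$. Let $p^\circ_{N,k}$ be the total contribution to $p_{N,k}$ of the monomials in these three numbers. It is obtained by setting $a_{d,i}=0$ for $d+i\ge3$.

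\begin{theo}\label{theo:dominance}
For a tame equation and any sequence $k=k(N)$ with $1\le k<N$,
\[
p^\circ_{N,k}\sim p_{N,k}\quad\Longleftrightarrow\quad k=o(\ln N).
\]
\end{theo}

Estimate \eqref{eq:SS} stops short of $k=bR\ln N$. For a simple pole, the behaviour changes at exactly that point. Below, $X_+^\nu$ means $X^\nu$ for $X>0$ and $0$ otherwise, also when $\nu=0$.

\begin{theo}\label{theo:transition}
Consider an equation of simple pole type, with $S$ as in Theorem~\ref{theo:pole}. Let $\Lambda=bR\ln N$, and let $\xi$ be a standard normal variable. For each fixed $A>0$, uniformly for $\Lambda-A\sqrt\Lambda\le k<N$,
\[
p_{N,k}\sim S\,R^{-k}N^{bR-\sigma}\;\mathbb E\Bigl[\bigl(k-\Lambda+\sqrt\Lambda\,\xi\bigr)_+^{\nu}\Bigr].
\]
In particular, $p_{N,k}\sim S\,R^{-k}N^{bR-\sigma}(k-\Lambda)^\nu$ when $(k-\Lambda)/\sqrt\Lambda\to+\infty$.
\end{theo}

\begin{ex}
Take the Yukawa equation of Example~\ref{ex:tame}. By the expansion of \cite{MY}, the number $2^{N-1}(N-1)!\,p_{N,k}$ counts the rooted connected diagrams with $N$ chords whose first terminal chord has index at least $N-k$ in the intersection order. By Theorem~\ref{theo:transition}, their proportion among all connected diagrams is asymptotic to
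\[
\sqrt{\frac{k-\frac12\ln N}{N}}
\]
as soon as $(k-\frac12\ln N)/\sqrt{\ln N}\to+\infty$. Summing over $k$ recovers the mean index $2N/3$ found in \cite{CYterm}.
\end{ex}

\subsection{Proof of Theorem~\ref{theo:main}}

Fix $v\in(R,3R/2)$, let $N\ge\max(m_0,4)$, and use the norm with $K=N$. By \eqref{eq:key}, $D^i\gamma\preceq Cv^i\gamma$ for all $i$. Apply $D^{N-k-1}$ and use \eqref{eq:pD}. This gives
\begin{equation}\label{eq:shift}
p_{N,k-i}\le Cv^i\,p_{N,k}\qquad(0\le i\le k<N).
\end{equation}
Consequently, for every series $f$ and every $k<N$,
\begin{equation}\label{eq:mult}
0\preceq Q\preceq3p_N\quad\Longrightarrow\quad\bigl|[u^k]\,fQ\bigr|\le C\,\|f\|\,p_{N,k}.
\end{equation}
This is what turns a bound in norm into a relative bound on each coefficient. Also, keeping only the term $j=0$ in \eqref{eq:recp} and using \eqref{eq:prod}, we see that
\begin{equation}\label{eq:mono}
p_m\preceq3p_N\qquad(N/2\le m\le N).
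\end{equation}

Multiply the identity of Lemma~\ref{lem:conserved} by $N^{bu-\sigma}$ and reduce modulo $u^N$. The last sum disappears, as do the terms with $j\ge N$. Writing $M=m+j+1$, we are left with
\begin{equation}\label{eq:mainid}
\Phi N^{bu-\sigma}\equiv p_N+(W_N-1)\,p_N+\sum_{\substack{m,j<N\\ m+j\ge N}}w_{m,j}\,p_m\Bigl(\frac NM\Bigr)^{bu-\sigma}W_M .
\end{equation}
By Lemma~\ref{lem:W} and \eqref{eq:mult}, the coefficient of $u^k$ in $(W_N-1)p_N$ is $O(p_{N,k}/N)$.

In the sum we have $\ell\geq 1$ and $N<M<2N$, so $(N/M)^{bu-\sigma}W_M$ has bounded norm. We apply \eqref{eq:mult} in one of two ways.
\begin{itemize}
\item If $j\le m$, then $m\ge N/2$, and \eqref{eq:mono} lets us take $Q=p_m$. The other factor satisfies $\|\hat\gamma_{j+1}\|=O((3/2)^j)$.
\item If $j>m$, then $N/2<j+1\le N$, and we take $Q=\hat\gamma_{j+1}\preceq p_{j+1}\preceq3p_N$. By \eqref{eq:key}, the other factor satisfies $\|p_m\|=p_m(v)\le C\hat\gamma_m(v)=O((3/2)^m)$.
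\end{itemize}
In both cases the term contributes $O(B(m,j)\,p_{N,k})$ to the coefficient of $u^k$. For a given $\ell$, the larger of $m$ and $j$ lies in $[N-\ell,N-1]$, so there are at most $2\ell$ pairs. By \eqref{eq:B}, the whole sum contributes at most
\[
\frac{C\,p_{N,k}}{N}\sum_{\ell\ge1}\ell^2\Bigl(\frac34\Bigr)^\ell=O\Bigl(\frac{p_{N,k}}N\Bigr).
\]
Thus $[u^k]\Phi N^{bu-\sigma}=(1+O(1/N))\,p_{N,k}$, with a constant independent of $k$. \qed

\subsection{Proof of Theorem~\ref{theo:complex}}

Since $v<R$, we may let $K\to\infty$ in Lemma~\ref{lem:W} and work with the untruncated norm. We have $\|\hat\gamma_{j+1}\|=O(\theta^j)$ for some $\theta<1$. Put $P_N=N^{\sigma-bu}p_N$, which has finite norm. Lemma~\ref{lem:conserved} reads
\[
\Phi-P_NW_N=\sum_{m<N\le m+j}w_{m,j}P_m\Bigl(\frac{m+j+1}{m}\Bigr)^{\sigma-bu}W_{m+j+1}+\sum_{M>N}\hat\gamma_MM^{\sigma-bu}W_M .
\]
For $X\ge1$ we have $\|X^{\sigma-bu}\|=X^{\sigma+|b|v}$, so the second sum is exponentially small. In the first sum, each $j\ge1$ occurs with at most $j$ values of $m$. Moreover $(m+j+1)/m\le j+2$ and $\binom{m+j}j\ge N$. Hence for $N\ge m_0$,
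\[
\|\Phi-P_NW_N\|\le\frac CN\Bigl(1+\max_{m<N}\|P_m\|\Bigr).
\]
A single value of $N$ shows that $\|\Phi\|<\infty$. Since $\|W_N-1\|=O(1/N)$, induction then shows that $\|P_N\|$ is bounded. So $\|P_N-\Phi\|=O(1/N)$, which gives \eqref{eq:modP}.

We extract coefficients by Selberg's method \cite{Se}. Let $N\geq 2$, $k'=k-\delta$, $u_0=k'/(b\ln N)$ and $f=u^{-\delta}P_N$. The function $f$ is entire, because $p_N(0)=0$ when $s=1$. By the first part, $f=\Phi_*+O(1/N)$ on a disc of radius slightly larger than $v$. We want $N^\sigma p_{N,k}=[u^{k'}]f(u)N^{bu}$. The case $k'=0$ is immediate. Otherwise write
\[
f(u)=f(u_0)+f'(u_0)(u-u_0)+O(|u-u_0|^2).
\]
The constant term gives the main term of \eqref{eq:SS}. The linear term gives zero, by the choice of $u_0$. By Cauchy's formula on the circle $|u|=|u_0|$, the remainder contributes at most
\[
C|u_0|^{2-k'}\int_{-\pi}^{\pi}t^2e^{k'\cos t}\,dt
\le C\,\frac{|u_0|^{2-k'}e^{k'}}{(k')^{3/2}}
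\le C\,\frac{|b\ln N|^{k'}}{k'!}\cdot\frac{|u_0|^2}{k'} .
\]
Finally $|u_0|^2/k'\le v/(|b|\ln N)$. \qed

\subsection{Proof of Theorem~\ref{theo:dominance}}

Let the superscript $\bullet$ refer to the equation in which $a_{d,i}$ is set to zero for $d+i\ge4$. Then $p_N^\circ\preceq p_N^\bullet\preceq p_N$. Both truncated equations have $R=\infty$, and all three equations have the same $b$ and the same $\Phi_*(0)\neq 0$. If $k=o(\ln N)$, then \eqref{eq:SS} gives $p^\circ_{N,k}\sim p_{N,k}$.

If not, pass to a subsequence on which $k/(b\ln N)\to u\in(0,\infty]$. Suppose first that $u=\infty$, and fix $v>R$. By \eqref{eq:modP},
\[
p^\circ_{N,k}\le(2v)^{-k}p_N^\circ(2v)=O\bigl((2v)^{-k}N^{2bv}\bigr).
\]
On the other hand $p_{N,1}\ge p_{2,1}/(N-1)=b/(N-1)$ by \eqref{eq:recp} and \eqref{eq:prod}, so \eqref{eq:shift} gives $p_{N,k}\ge c\,v^{-k}/N$. Hence $p^\circ_{N,k}/p_{N,k}\to0$.

Now let $u<\infty$, and put $\Delta_N=p_N^\bullet(u)-p_N^\circ(u)\geq 0$. Positivity of the equation gives $\gamma_3^\bullet>\gamma_3^\circ$, so $\Delta_3>0$. By \eqref{eq:recp},
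\[
\Delta_N\ge w_{N-1,0}\,\Delta_{N-1}+w_{N-2,1}\,\Delta_{N-2}\qquad(N\ge4).
\]
So $\Delta_N$ is at least the solution of the corresponding equality, started from $\Delta_2$ and $\Delta_3$. The ratio of consecutive terms of that solution is at least $1/2$. Substituting twice into the recurrence shows that the ratio is $1+O(1/N)$, and then that it is $1+(bu-\sigma)/N+O(N^{-2})$. Thus $\Delta_N\ge cN^{bu-\sigma}$, and \eqref{eq:modP} gives $0\le\Phi^\circ(u)<\Phi^\bullet(u)$. By \eqref{eq:SS},
\[
\frac{p^\circ_{N,k}}{p_{N,k}}\le\frac{p^\circ_{N,k}}{p^\bullet_{N,k}}\longrightarrow\frac{\Phi^\circ(u)}{\Phi^\bullet(u)}<1 .
\]
In neither case is $p^\circ_{N,k}$ asymptotic to $p_{N,k}$. \qed

\subsection{Proof of Theorem~\ref{theo:transition}}

Let $\Pi$ be a Poisson process of rate $bR$. Put $\varphi_j=R^j[u^j]\Phi$ for $j\geq0$, and $\varphi_j=0$ for $j<0$. Define
\[
Z_j(t)=\mathbb E\,\varphi_{j-\Pi(t)}=e^{-bRt}R^j\,[u^j]\,\Phi(u)e^{but}.
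\]
Theorem~\ref{theo:main} says that $p_{N,k}\sim R^{-k}N^{bR-\sigma}Z_k(\ln N)$, uniformly in our range. Let $\zeta_j=Z_j(\ln(j+1))$ for $j\ge0$, and $\zeta_j=0$ for $j<0$. Since $p_{N,N-1}=\gamma_N/(N-1)!$, the case $k=N-1$ and Theorem~\ref{theo:pole} give
\begin{equation}\label{eq:zeta}
\zeta_j\sim Sj^\nu\qquad(j\to+\infty).
\end{equation}

We carry this information from the edge of the triangle to its interior. Let $t=\ln N$, and consider the function
\[
t'\longmapsto t-t'-\ln\bigl(1+(k-\Pi(t'))_+\bigr).
\]
It is nonnegative at $0$, because $k<N$. It is nonpositive at $t$, right continuous, and its jumps are upwards. So it has a first zero $\Theta\le t$, which is a stopping time. Let $J=k-\Pi(\Theta)$. The strong Markov property gives
\[
Z_k(t)=\mathbb E\,Z_J(t-\Theta)=\mathbb E\,\zeta_J .
\]

Since $t-\Theta\le\ln(k+1)$, the difference $J-(k-\Pi(t))$ lies between $0$ and a Poisson variable of mean $bR\ln(k+1)$. Let $\Omega=\sqrt\Lambda+(k-\Lambda)_+$. Then $k\le\Omega^2+\Omega$, so $\ln(k+1)=o(\Omega)$. Therefore
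\[
\frac J\Omega=\frac{k-\Lambda}{\Omega}-\frac{\sqrt\Lambda}{\Omega}\cdot\frac{\Pi(t)-\Lambda}{\sqrt\Lambda}+o(1)
\]
in $L^q$ for every finite $q$. The variable $(\Pi(t)-\Lambda)/\sqrt\Lambda$ has bounded moments and tends in law to $\xi$.

To prove uniformity, it is enough to consider sequences $(N,k)$ along which $(k-\Lambda)/\Omega\to\beta_1$ and $\sqrt\Lambda/\Omega\to\beta_2$, since both ratios are bounded. Either $\beta_2>0$ or $\beta_1=1$. So the limit in law $\beta_1+\beta_2\xi$ of $J/\Omega$ has no atom at $0$, and it is positive with positive probability. By \eqref{eq:zeta}, $\Omega^{-\nu}\zeta_J$ is bounded in $L^2$ and tends in law to $S(\beta_1+\beta_2\xi)_+^\nu$. Hence
\[
\Omega^{-\nu}Z_k(t)\longrightarrow S\,\mathbb E\bigl[(\beta_1+\beta_2\xi)_+^\nu\bigr]>0 .
\]
By dominated convergence, $\Omega^{-\nu}S\,\mathbb E[(k-\Lambda+\sqrt\Lambda\,\xi)_+^\nu]$ has the same limit. \qed

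\section{Discussion}

\subsection{Comparison with earlier work}\label{ss:compare}

Kr\"uger and Kreimer \cite{KK} compute log expansions using words. Kr\"uger \cite{Kr} computes them from the renormalization group equation, in a setting which includes systems. Both methods produce $H_k$ for one $k$ at a time. The tubing expansions of \cite{Tub} solve \eqref{eq:dse} combinatorially for real $s$, and also solve systems. As far as we know, the strongest earlier asymptotic statement about the $H_k$ of \eqref{eq:dse} is Theorem~\ref{theo:CY}, which extends \cite{CYterm}.

The closest predecessor of Proposition~\ref{prop:radius} is in the thesis of Yeats \cite{Y}. There the Borel radius is found after a reduction to geometric Mellin transforms, with hypotheses on the reduced data. Our formula for $R$ is in terms of the original $a_{d,i}$.

The idea of representing a simple pole by an auxiliary series such as $T_Rf$, and of reading off the growth from the extreme terms of its recurrence, is due to Bellon \cite{Be}. In Theorem~\ref{theo:pole} we supply the error bounds for a general class of equations and prove that the constant $S$ is nonzero. For a single Mellin transform which is the reciprocal of a polynomial, the resurgent analyses \cite{BD,BDM,BDY} give much finer information on $\gamma_N$ than we do. Those results concern the edge $k=N-1$ of Theorem~\ref{theo:main}.

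The formula for $\Phi$ has the shape of the modified Borel transform of Brown, Yaffe and Zhai \cite{BYZ}, applied here to $e^{u\tau}$. The overall picture has an arithmetic model in the count of integers with $k$ prime factors. There, \eqref{eq:SS} corresponds to the Sathe--Selberg formula \cite{Se}, and Theorem~\ref{theo:transition} to the transition studied by Balazard, Delange and Nicolas \cite{BDN}.

\subsection{The dichotomy between $s=1$ and $s>1$}

In \cite{CY} the gauge case $s=1$ needs a separate statement and a separate proof. Theorem~\ref{theo:main} has the same form for all $s\ge1$. By \eqref{eq:Phi}, the dichotomy comes from the zero of $1/\Gamma$ at the origin: $\Phi(0)$ vanishes exactly when $s=1$, and this costs one power of $\ln N$. A second difference appears at the transition. For an equation of simple pole type with $s=1$ we always have $\nu=0$, so the profile in Theorem~\ref{theo:transition} is the normal distribution function. For $s>1$ the profile depends on the residue of $F_1$ at $R$.

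\subsection{Outlook}

Two questions on the full Green function are raised in \cite[Section 6.3]{CY}. The first is whether $a_{1,0}$, $a_{1,1}$ and $a_{2,0}$ still dominate when all the $a_{d,i}$ have comparable size. In the sense of Theorem~\ref{theo:dominance}, they do not. If every $a_{d,i}$ equals $1$, then $R=1$, while the truncated equation has $R=\infty$. By Proposition~\ref{prop:radius} and \eqref{eq:lower}, the share of $\gamma_N$ coming from these three numbers decays faster than any exponential.

The second question is how fast the residues $a_{d,0}$ must grow in order to matter. Let $\rho_d\geq R$ be the radius of convergence of $\rho F_d(\rho)$. Suppose that the equation is positive and that the primitives carry a fixed share of the anomalous dimension, meaning $\alpha_{N,0}\ge c\gamma_N$ for large $N$. Then Proposition~\ref{prop:radius} gives
\[
\limsup_{N\to\infty}\Bigl(\frac{|a_{N,0}|}{N!}\Bigr)^{1/N}=\frac{s|a_{1,0}|}{R}\ge\frac{s|a_{1,0}|}{\rho_d}\qquad\text{for every }d.
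\]
In the other direction, under the regular growth condition at the end of Example~\ref{ex:tame}, the primitives do carry a fixed share, by Proposition~\ref{prop:tame}.

Our results leave two matters open. We have no closed form for $S$ in general. Also, without positivity, our uniform estimates cover only $k-\delta\le v|b|\ln N$ with $v<R$. For coefficients of mixed sign, \eqref{eq:shift} can fail through cancellation. We expect that going further in that case will require the analytic continuation of $\Phi$ beyond its disc of convergence.

\end{document}
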